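\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\err}{\operatorname{err}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Fast Switching with Landing Maps Near an Interface:\\
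Wentzell Limits and the Sharp Kirchhoff Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Brownian motion on the pages of a Riemannian open book, with the page
label switching at rates $q_\eps(r)Q_{ij}$ within distance $\eps$ of the binding.
Marconi proved convergence to a weighted Kirchhoff diffusion when the mass
$\Theta_\eps$ of $q_\eps$ diverges and its second moment vanishes. We show that
$\Theta_\eps\to\infty$ alone is necessary and sufficient, and we bound the
resolvent error from above and below by the same explicit functional of $q_\eps$.

We also answer Marconi's question on switches that displace the particle. The
rates may vary along the binding, and the pages may induce different metrics on it.
For centered tangential displacements of order $\Theta_\eps^{-1/2}$, together with
tangential and normal displacements of order $\Theta_\eps^{-1}$, every limit obeys a
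Wentzell interface condition. Its surface operator is explicit and independent of
the profile $q_\eps$. Its flux weights can depend on the profile, and we compute
them for thin and for diffuse layers. All these limits come with rates.
\end{abstract}

\section{Introduction}

A Brownian particle that reaches a hypersurface where several media meet needs a
rule for leaving it. On a star of half-lines the basic rule is a list of weights,
which gives Walsh's process \cite{Walsh}. In higher dimension the weights may vary
along the hypersurface. The particle may also drift and diffuse along it on the
clock of its local time, as in Wentzell's boundary conditions \cite{Wentzell}. This
paper determines which of these rules are produced by fast jumps in a thin layer.

The geometry is an open book $\cM$, made of compact Riemannian manifolds
$M_1,\dots,M_k$ glued along a common boundary $\Gamma$. A point near $\Gamma$ is
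written $(i,y,r)$, where $i$ is the page, $y\in\Gamma$, and $r$ is the distance to
$\Gamma$. Marconi \cite{Marconi} considers reflected Brownian motion with jumps
$(i,y,r)\mapsto(j,y,r)$ at rate $q_\eps(r)Q_{ij}$. Here $Q$ is a constant
irreducible generator with invariant law $\pi$, the profile $q_\eps$ is supported in
$[0,\eps]$, and all pages induce the same metric on $\Gamma$. The main theorem of
\cite{Marconi} gives convergence to the diffusion with interface condition
$\sum_i\pi_i\partial_rf_i=0$, provided that
\[
\Theta_\eps:=\int q_\eps(r)\,dr\to\infty
\qquad\text{and}\qquad
\Xi_\eps:=\int r^2q_\eps(r)\,dr\to0 .
\]
For a profile of fixed shape this is the window $1\ll\Theta_\eps\ll\eps^{-2}$. No
rate is stated there. The introduction of \cite{Marconi} closes by asking what
happens when a switch also moves the particle, and anticipates surface drift,
surface diffusion and skew flux.

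Several related limits are known in one dimension. Bobrowski and Ratajczyk
\cite{BR} obtain Walsh's process from the snapping-out Brownian motion of
\cite{Lejay} as the permeability grows. Pavlyukevich and Pilipenko \cite{PP} obtain
it from random walks perturbed near the vertex. Bobrowski and Pilipenko \cite{BP}
extend to star graphs Portenko's approximation of skew Brownian motion by
concentrated drifts.

In higher dimension, open-book diffusions arise from the averaging principle
\cite{FW}. A tangential drift driven by local time appears at flat periodic
interfaces, both for diffusions \cite{HM} and for random walks \cite{BPP}.
Anagnostakis and Colantoni \cite{AC} prove quantitative averaging for stickiness and
killing coefficients modulated by an independent chain. In our setting the chain
is driven by the position of the particle, and its jumps in turn move the particle.

We allow finitely many types $e$ of jump. A jump of type $e$ occurs at rate
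$q_\eps(r)\lambda_e(y)$ and has the landing map
\[
(e_-,y,r)\longmapsto
\Bigl(e_+,\ \exp_y\bigl(\Theta_\eps^{-1/2}\sigma_e+\Theta_\eps^{-1}b_e\bigr),\
|r+\Theta_\eps^{-1}c_e|\Bigr).
\]
Here $\sigma_e,b_e$ are vector fields on $\Gamma$, the $\sigma_e$ have mean zero in
equilibrium, and the $c_e$ are real numbers of either sign. The candidate limit is
Brownian motion on $\cM$ with the interface condition
\begin{equation}\label{eq:W}
\cB f:=\frac12\sum_{i=1}^kp_i\,\partial_rf_i|_\Gamma+L(f|_\Gamma)=0 ,
\end{equation}
where $L$ is the possibly degenerate second-order operator \eqref{eq:L}.

Our main result, Theorem~\ref{thm:main}, uses only the scaling condition
$\Theta_\eps\to\infty$. A one-dimensional problem defines weights $p^\eps$, which
are precompact in $C^\infty(\Gamma)$. Whenever $p^\eps\to p$, the processes converge
to the diffusion \eqref{eq:W}, from all deterministic starting points and at an
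explicit rate. If there is no normal displacement, then $p^\eps(y)=\pi(y)$ for
every profile. In general, with $\mu_e=\pi_{e_-}\lambda_e$ and
$\bar c=\sum_e\mu_ec_e$, profiles of fixed shape give
\[
p_j=\pi_j+2\sum_{e_+=j}\mu_e|c_e|\quad\text{if }\eps\Theta_\eps\to0,
\qquad
p_j=\frac{2\bar c}{1-\exp(-2\bar c)}\,\pi_j\quad\text{if }\eps\Theta_\eps\to\infty .
\]
Thus normal landing can skew the flux in a thin layer, while in a diffuse layer it
only changes the strength of the surface term.

For the model of \cite{Marconi} we identify the exact size of the error.
Theorem~\ref{thm:sharp} shows that the resolvent error on smooth data is comparable
to
\begin{equation}\label{eq:ell}
\ell_\eps:=\frac1{\Theta_\eps}+\inf_{s>0}\Bigl\{s+\int_s^\infty r^2q_\eps(r)\,dr\Bigr\}
\ \le\ \frac1{\Theta_\eps}+\min\{\eps,\Xi_\eps\},
\end{equation}
when $\ell_\eps\le1$, up to the width of an optional smoothing of the metric. In
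particular, the Kirchhoff limit holds if and only if $\Theta_\eps\to\infty$.

As in \cite{Marconi}, we add a boundary-layer corrector to the test functions, in
the manner of the perturbed test function method \cite{PSV,EK}. There are two new
steps. First, we remove the quadratic Taylor remainder of the test function inside
the layer, which eliminates $\Xi_\eps$. Second, we replace the energy estimate for
the corrector by an $L^1$ estimate that is uniform over all profiles
(Lemma~\ref{lem:key}). It rests on the maximum principle, and so survives the
nonlocal terms created by normal landing.

Sections~\ref{sec:geo}--\ref{sec:micro} set up the geometry, the limit and the
microscopic processes. Section~\ref{sec:occ} proves an occupation bound, and
Section~\ref{sec:corr} constructs the corrector. Section~\ref{sec:conv} proves
convergence, and Section~\ref{sec:sharp} proves the two-sided estimate. We do not
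treat normal displacements that vary with $y$ or are of larger order than
$\Theta_\eps^{-1}$. Optimality of the rate is proved only for constant $Q$ without
landing.

\subsection{Notation}
\begin{itemize}
\item Constants $C$ may depend on the pages, on $\lambda_e,\sigma_e,b_e,c_e$ and on
fixed cutoffs. They never depend on $\eps$, the profile, the smoothing width or the
starting point.
\item The norms $C^m$ and $H^m$ on $\cM$ are taken page by page, up to the boundary.
A prime denotes $\partial_r$, and $\Delta f=(\Delta_{g_i}f_i)_i$.
\item In $\R^k$ we write $\one=(1,\dots,1)$, $\mathbf e_i$ for the basis vectors, and
$\osc u=\max_iu_i-\min_iu_i$.
\end{itemize}

\section{The interface geometry}\label{sec:geo}

Let $n,k\ge2$. Let $(M_i,g_i)$, $1\le i\le k$, be compact connected smooth
Riemannian $n$-manifolds whose boundaries are identified with one closed manifold
$\Gamma$. Put $E=\bigsqcup_iM_i$, and let $\mathfrak q:E\to\cM$ be the map that glues
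the boundaries. The space $\cM$ is compact and metrizable. We regard $C(\cM)$ as the
subspace of $C(E)$ of functions whose traces on $\Gamma$ agree, and we let $\cG$ be
the set of its pagewise smooth elements.

Choose $r_0\le1$ so that every page has Fermi coordinates
$(y,r)\in\Gamma\times[0,r_0]$, in which $g_i=dr^2+h_i(r)$. Set $r=r_0$ outside these
collars. In the collars
\begin{equation}\label{eq:fermi}
\Delta_{g_i}=\partial_r^2+\kappa_i(y,r)\partial_r+\Delta_{h_i(r)},
\end{equation}
with $\kappa_i$ smooth. The metrics $h_i(0)$ need not coincide. We fix any smooth
metric $h$ on $\Gamma$, and $\exp_y$, $\nabla$ and the Hessian $\nabla^2$ refer to $h$.

We use two smooth cutoffs with values in $[0,1]$. The function $\zeta$ equals $1$ on
$[0,r_0/2]$ and $0$ on $[3r_0/4,\infty)$. The function $\chi$ equals $1$ on $[0,1]$
and $0$ on $[2,\infty)$.

\section{The target Wentzell diffusion}\label{sec:target}

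Let $p_1,\dots,p_k\in C^\infty(\Gamma)$ be positive. Let $L$ be an operator on
$\Gamma$ of the local form $a^{\alpha\beta}\partial_\alpha\partial_\beta+b^\alpha\partial_\alpha$,
with smooth real coefficients and $(a^{\alpha\beta})$ nonnegative definite. With
$\cB$ as in \eqref{eq:W}, put
\[
\cC=\{f\in\cG:\ \cB f=0,\ \Delta f\in\cG\}.
\]
We construct the process by reduction to the boundary and elliptic regularization.
For a single domain this approach is classical \cite{SU,Taira}. We give the argument
because we need smooth solutions on the book when $L$ degenerates. The first lemma
adapts \cite[Lemma~3.1]{Marconi}.

\begin{lemma}\label{lem:pmp}
The space $\cC$ is dense in $C(\cM)$. If $f\in\cG$ satisfies $\cB f=0$ and attains
its maximum over $\cM$ at $z\in M_i$, then $\Delta_{g_i}f_i(z)\le0$.
\end{lemma}

\begin{proof}
The algebra $\cG$ is dense by the Stone--Weierstrass theorem. For $f\in\cG$ put
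$s=-2\cB f/\sum_ip_i$ and $d_i=-\frac12\Delta_{g_i}(f_i+rs)|_\Gamma$. For small
$t>0$ the functions $f_i+\chi(r/t)(rs+r^2d_i)$ define an element of $\cC$, and it
tends uniformly to $f$ as $t\to0$.

The second claim is clear at interior points. If $z\in\Gamma$, then
$L(f|_\Gamma)(z)\le0$ and $f_j'(z)\le0$ for all $j$. Since $\cB f=0$, every $f_j'(z)$
vanishes. Hence $f_i''(z)\le0$, and \eqref{eq:fermi} gives the claim.
\end{proof}

\begin{lemma}\label{lem:res}
For every pagewise smooth $G$ on $E$ there is a unique $u\in\cG$ with
$u-\frac12\Delta u=G$ and $\cB u=0$. For all integers $m\ge0$,
\begin{equation}\label{eq:res}
\|u\|_\infty\le\|G\|_\infty,\qquad
\|u\|_{H^{m+2}}\le C_m\bigl(\|G\|_{H^m}+\|G\|_\infty\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:pmp}, applied to $\pm u$, gives the first bound and uniqueness.

Let $U_i$ solve $(1-\frac12\Delta_{g_i})U_i=G_i$ with zero boundary values. Let
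$H_i\phi$ solve the homogeneous equation with boundary values $\phi$. The
Dirichlet-to-Neumann map $\phi\mapsto-(H_i\phi)'|_\Gamma$ is a classical
pseudodifferential operator of order one with principal symbol $|\xi|_{h_i(0)}$; see
\cite[Chapter~7]{Taylor} for this and for the calculus used below. The function
$u_i=U_i+H_i\phi$ satisfies $\cB u=0$ exactly when
\[
(\cN-L)\phi=F,\qquad
\cN\phi:=-\tfrac12\sum_ip_i(H_i\phi)'|_\Gamma,\qquad
F:=\tfrac12\sum_ip_iU_i'|_\Gamma .
\]
Dirichlet regularity and the trace theorem give
$\|F\|_{H^{m+1/2}}\le C_m\|G\|_{H^m}$.

For $0<t\le1$ put $L_t=L+t\Delta_h$. The operator $\cN-L_t$ is elliptic of order two
with positive principal symbol, so it has index zero and a smooth kernel. The first
bound in \eqref{eq:res}, with $L_t$ in place of $L$, shows that the kernel is
trivial. Hence $(\cN-L_t)\phi_t=F$ has a smooth solution, and
$\|\phi_t\|_\infty\le\|G\|_\infty$.

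Let $P=(1-\Delta_h)^{(m+1)/2}$. Integration by parts gives
$\langle L_tv,v\rangle\le C\|v\|_{L^2}^2$ for real smooth $v$. The operator
$PL_tP^{-1}-L_t=[P,L]P^{-1}$ does not depend on $t$. It has order one and a purely
imaginary principal symbol, so its symmetric part is bounded on $L^2$. Together with
G\aa rding's inequality for $P\cN P^{-1}$, this yields, uniformly in $t$,
\[
\langle P(\cN-L_t)P^{-1}v,v\rangle\ge C_m^{-1}\|v\|_{H^{1/2}}^2-C_m\|v\|_{L^2}^2 .
\]
Take $v=P\phi_t$ and interpolate $H^{m+1}$ between $L^2$ and $H^{m+3/2}$. We get
\[
\|\phi_t\|_{H^{m+3/2}}\le C_m\bigl(\|F\|_{H^{m+1/2}}+\|\phi_t\|_{L^2}\bigr)
\le C_m\bigl(\|G\|_{H^m}+\|G\|_\infty\bigr).
\]
Along a sequence $t\to0$, the functions $\phi_t$ therefore converge in $C^\infty$ to
a solution $\phi$ with the same bounds. Since $H_i$ is bounded from
$H^{m+3/2}(\Gamma)$ to $H^{m+2}(M_i)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:target}
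The closure $A$ of $(\frac12\Delta,\cC)$ generates a conservative Feller semigroup
$(T_t)$ on $C(\cM)$. The dense invariant subspace $\cD=\bigcap_mD(A^m)$ is contained
in $\cC$. For $f\in\cD$ and every $m$, the map $t\mapsto T_tf$ is bounded and
continuously differentiable from $[0,\infty)$ to $C^m$.
\end{proposition}

\begin{proof}
If $G\in\cG$, the solution in Lemma~\ref{lem:res} lies in $\cC$, because
$\Delta u=2(u-G)$. Thus $(\frac12\Delta,\cC)$ is densely defined, satisfies the
positive maximum principle and annihilates constants, and $1-\frac12\Delta$ has dense
range. The Hille--Yosida theorem in the form \cite[Theorem~4.2.2]{EK} gives the first
claim.

Any $G\in C(\cM)\cap H^m$ is a limit of pagewise smooth functions in both norms, so
\eqref{eq:res} holds for $u=(1-A)^{-1}G$. By induction,
\[
\|f\|_{H^{2m}}\le C_m\sum_{j\le m}\|A^jf\|_\infty,\qquad f\in D(A^m).
\]
Hence $\cD\subset\cG$, and then $\cD\subset(1-A)^{-1}\cG\subset\cC$. The last claim
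follows from the same inequality and Sobolev embedding, since $T_t$ is a contraction
that commutes with $A$.
\end{proof}

We call the associated process the \emph{$(p,L)$-diffusion}. When $p=\pi$ is
constant, $L=0$ and all $h_i(0)$ agree, $\cC$ is the core used in \cite{Marconi}, and
the process is the weighted Kirchhoff diffusion of that paper.

\section{Approximants with landing maps}\label{sec:micro}

\subsection{An optional smoothing collar}

Let $0\le\rho_\eps\le\eps/2$. If $\rho_\eps=0$, put $g_i^\eps=g_i$. Otherwise obtain
$g_i^\eps$ from $g_i$ by replacing $h_i(r)$ with
$h_i^\eps(r)=h_i(r)+\chi(r/\rho_\eps)(h_i(0)-h_i(r))$. Since $h_i(r)-h_i(0)=O(r)$,
the metrics $h_i^\eps$ are uniformly positive and bounded in $C^1$ in $(y,r)$. So the
pagewise Laplacian $\Delta^\eps$ of $g_i^\eps$ has the form \eqref{eq:fermi} with
uniformly bounded coefficients, and it equals $\Delta$ for $r\ge2\rho_\eps$. The
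smoothing is included only to cover the construction on doubles in \cite{Marconi}.

\subsection{The switching and landing mechanism}

Let $q=q_\eps\ge0$ be continuous on $[0,\infty)$ and supported in $[0,\eps]$, with
mass $\Theta=\Theta_\eps>0$. Write $\hat q=q/\Theta$ and $\theta=\Theta^{-1/2}$.

As in \cite{MFA}, jumps are indexed by the edges $e$ of a directed graph. Our graph
is finite, has vertices $1,\dots,k$, and may have loops and multiple edges. An edge
$e$ goes from $e_-$ to $e_+$. It carries a smooth function $\lambda_e\ge0$ on
$\Gamma$, smooth vector fields $\sigma_e,b_e$ on $\Gamma$, and a number $c_e\in\R$.
Put
\[
y^e=\exp_y\bigl(\theta\sigma_e(y)+\theta^2b_e(y)\bigr),\qquad r^e=|r+c_e/\Theta|,
\]
\[
(JF)_i(y,r)=\sum_{e_-=i}\lambda_e(y)\bigl(F_{e_+}(y^e,r^e)-F_i(y,r)\bigr).
\]
Let $c_*=\max_e|c_e|$ and $\bar\eps=\eps+c_*/\Theta$. Every jump starts and ends in
$\{r\le\bar\eps\}$. We always assume $\bar\eps\le r_0/8$.

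Let $Y^\eps$ be normally reflected Brownian motion on $\bigsqcup_i(M_i,g_i^\eps)$,
interlaced with these jumps. The operator $qJ$ is a bounded jump generator on $C(E)$,
so $Y^\eps$ is a conservative Feller process. Its generator
\[
A_\eps=\tfrac12\Delta^\eps+qJ
\]
has the same domain as the Neumann generator. This domain contains every pagewise
$C^2$ function with $F'|_\Gamma=0$. We write $T_t^\eps$ for the semigroup and
$Z^\eps=\mathfrak q(Y^\eps)$ for the observed process.

Let $Q(y)$ be the Markov generator with off-diagonal entries
$Q_{ij}=\sum_{e_-=i,\,e_+=j}\lambda_e$.

\begin{assumption}\label{ass}
For every $y$ the generator $Q(y)$ is irreducible, with invariant law $\pi(y)$.
Moreover $\sum_e\mu_e\sigma_e=0$ on $\Gamma$, where $\mu_e=\pi_{e_-}\lambda_e$.
\end{assumption}

This assumption is in force from now on. Its second part excludes a tangential drift
of order $\Theta^{1/2}$. The law $\pi$ is smooth in $y$, and its invariance reads
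\begin{equation}\label{eq:stat}
\sum_e\mu_e(u_{e_+}-u_{e_-})=0,\qquad u\in\R^k .
\end{equation}
By compactness there are constants $\lambda_0,\lambda_*>0$ such that, on $\Gamma$,
\begin{equation}\label{eq:cut}
\sum_e\lambda_e\le\lambda_*,\qquad
\sum_{e_-\in I,\ e_+\notin I}\lambda_e\ge\lambda_0
\quad\text{for }\emptyset\ne I\subsetneq\{1,\dots,k\}.
\end{equation}
The folded process of \cite[Proposition~4.6]{Marconi} is the case of constant rates,
$\sigma_e=b_e=0$, $c_e=0$ and equal boundary metrics.

\subsection{The effective surface operator}

Vector fields act on functions as derivations. The matrix $Q(y)$ is invertible on
$\{u:\pi(y)\cdot u=0\}$. By Assumption~\ref{ass} there are therefore unique smooth
vector fields $X_1,\dots,X_k$ with $\sum_i\pi_iX_i=0$ such that
\begin{equation}\label{eq:xi}
\xi_e:=\sigma_e+X_{e_+}-X_{e_-}\qquad\text{satisfies}\qquad
\sum_{e_-=i}\lambda_e\xi_e=0\quad\text{for every }i .
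\end{equation}
Write $X\phi=(X_i\phi)_i$, and define
\begin{equation}\label{eq:L}
L\phi=\sum_e\mu_e\Bigl(\tfrac12\nabla^2\phi(\xi_e,\xi_e)
+\bigl(b_e+\nabla_{\sigma_e}X_{e_+}\bigr)\phi\Bigr).
\end{equation}
This operator is of the type treated in Section~\ref{sec:target}.

Let $\cK$ denote $J$ acting on functions of $(i,y)$ alone, and put
\[
(S\phi)_i=\sum_{e_-=i}\lambda_e\Bigl(b_e\phi+\tfrac12\nabla^2\phi(\sigma_e,\sigma_e)
+\sigma_e(X_{e_+}\phi)\Bigr).
\]
The error scale is
\[
\delta_\eps=\eps+\tau,\qquad
\tau=\begin{cases}\Theta^{-1}&\text{if all }\sigma_e\text{ vanish identically},\\
\Theta^{-1/2}&\text{otherwise}.\end{cases}
\]
In the first case $X=0$. So in both cases, for $\Theta\ge1$, the fields $\theta X_i$
and the distances from $y$ to $y^e$ are $O(\tau)$.

\begin{lemma}\label{lem:tang}
We have $\pi\cdot S\phi=L\phi$. If $\Theta\ge1$, then
\[
\|(\cK-Q)F\|_\infty\le C\tau\|F\|_{C^1},\qquad
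\|\cK(\phi\one+\theta X\phi)-\theta^2S\phi\|_\infty\le C\theta^2\tau\|\phi\|_{C^3}.
\]
\end{lemma}

\begin{proof}
The first bound is the mean value inequality. Taylor's formula along geodesics gives
\[
\bigl(\cK(\phi\one+\theta X\phi)\bigr)_i
=\theta\sum_{e_-=i}\lambda_e\,\xi_e\phi+\theta^2(S\phi)_i+O(\theta^2\tau\|\phi\|_{C^3}),
\]
and the first sum vanishes by \eqref{eq:xi}.

For the identity, use $\sigma_e+X_{e_+}=\xi_e+X_{e_-}$, then \eqref{eq:xi} and
\eqref{eq:stat}, to get
\[
\sum_e\mu_e(\sigma_e+X_{e_+})^{\otimes2}
=\sum_e\mu_e\bigl(\xi_e^{\otimes2}+X_{e_-}^{\otimes2}\bigr)
=\sum_e\mu_e\bigl(\xi_e^{\otimes2}+X_{e_+}^{\otimes2}\bigr).
\]
Pair this with $\frac12\nabla^2\phi$, and use
$\sigma_e(X_{e_+}\phi)=\nabla^2\phi(\sigma_e,X_{e_+})+(\nabla_{\sigma_e}X_{e_+})\phi$.
\end{proof}

\section{A uniform occupation bound}\label{sec:occ}

The next estimate lets us measure generator errors in $L^1(dr)$. It extends a bound
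of \cite[Lemma~5.1]{Marconi} to a radial process with jumps.

\begin{lemma}\label{lem:occ}
For every Borel function $\gamma\ge0$ supported in $[0,r_0/4]$ and every $t\ge0$,
\[
\sup_{x\in E}\E_x\int_0^t\gamma(r(Y_s^\eps))\,ds\le C(1+t)\|\gamma\|_{L^1}.
\]
Consequently
$\sup_x\E_x\int_0^\infty \mathrm e^{-s}\gamma(r(Y^\eps_s))\,ds\le C\|\gamma\|_{L^1}$.
\end{lemma}

\begin{proof}
The claim is an inequality between measures, so it suffices to prove it for
continuous $\gamma$ supported in $[0,r_0/2]$. Solve
\[
\tfrac12\psi''=\gamma+\lambda_*c_*\hat q\,\psi',\qquad\psi(0)=\psi'(0)=0 .
\]
Then $\psi$ is convex and $0\le\psi'\le2\exp(2\lambda_*c_*)\|\gamma\|_{L^1}$.
Convexity gives $\psi(r^e)-\psi(r)\ge-c_*\psi'(r)/\Theta$, and hence
$\frac12\psi''+qJ\psi\ge\gamma$. The function $F=\zeta(r)\psi(r)$ lies in the domain
of $A_\eps$ and satisfies $0\le F\le C\|\gamma\|_{L^1}$ and
$A_\eps F\ge\gamma-C\|\gamma\|_{L^1}$. Dynkin's formula concludes the proof.
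\end{proof}

\section{The nonlocal boundary-layer corrector}\label{sec:corr}

We freeze $y\in\Gamma$ and keep only the normal motion. Let $C_\eps$ be the space of
continuous functions on $[0,\infty)$ that vanish on $[\eps,\infty)$, and let
\[
\cW=\{w\in C^2([0,\infty);\R^k):\ w'(0)=0,\ w''\in C_\eps^k\}.
\]
For $w\in\cW$ define
\[
(J^0_yw)_i(r)=\sum_{e_-=i}\lambda_e(y)\bigl(w_{e_+}(r^e)-w_i(r)\bigr),\qquad
\cL_yw=\tfrac12w''+qJ^0_yw .
\]

\subsection{An $L^1$ estimate for subsolutions}

\begin{lemma}\label{lem:key}
Let $w\in\cW$, $0\le\gamma\in C_\eps$ and $B\ge0$. Suppose that
$\|\gamma\|_{L^1}\le B$, and that $(\cL_yw)_i\ge-\gamma$ and $w_i'(\eps)\le B$ for all
$i$. Then
\[
\int_0^\eps q\,\bigl(\osc w+|J_y^0w|\bigr)\,dr\le CB,
\]
where $C$ depends only on $k,\lambda_0,\lambda_*,c_*$.
\end{lemma}

\begin{proof}
By approximating $B$ from above, we may assume $B>0$ and $w_i'(\eps)<B$. Replace
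$w,q,\gamma$ by $\Theta w(\cdot/\Theta)$, $\Theta^{-2}q(\cdot/\Theta)$ and
$\Theta^{-1}\gamma(\cdot/\Theta)$, and $\eps$ by $\Theta\eps$. The hypotheses and the
conclusion are unchanged, so we may assume $\Theta=1$.

Extend $w,q,\gamma$ evenly to $\R$. The differential inequality then holds on $\R$ if
we read $r^e$ as $r+c_e$ for $r\ge0$ and as $r-c_e$ for $r<0$. We shall use only that
$|r^e-r|\le c_*$. For $x\in\R$ and $t\ge0$ put $q^x(t)=q(x+t)+q(x-t)$, and define
$\gamma^x$ likewise. Then $\int_0^\infty q^x=2$ and $\int_0^\infty\gamma^x\le2B$.

We need one elementary fact. Let $U$ be the maximum of finitely many $C^2$ functions,
and let $H$ be continuous. Suppose that at each $r$ one of the functions attaining the
maximum has second derivative at least $H(r)$. Then $U''\ge H$ in distributions.
Indeed, $U$ minus a second primitive of $H$ has nonnegative lower symmetric second
derivative everywhere, and is therefore convex.

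\smallskip\noindent\emph{Step 1: the envelope $W=\max_iw_i$ is $CB$-Lipschitz.}
We compare with a concave modulus, in the spirit of \cite{IL}. Fix $x$, and define
$\psi$ by $\psi(0)=0$ and
\[
\psi'(t)=\Bigl(B+2\int_t^\infty(\gamma^x(s)+B\mathrm e^{-s})\,ds\Bigr)
\exp\Bigl(2\lambda_*c_*\int_t^\infty q^x\Bigr).
\]
Then $\psi$ is concave, $B\le\psi'\le CB$, and
$\frac12\psi''+\lambda_*c_*q^x\psi'<-\gamma^x$.

The function $w_i(r)-\psi(|r-x|)$ tends to $-\infty$ as $|r|\to\infty$, so it attains
its maximum at some $(i,r)$. Suppose $t=|r-x|>0$. Then $w_i''(r)\le\psi''(t)$, and for
$e_-=i$,
\[
w_{e_+}(r^e)-w_i(r)\le\psi(t+c_*)-\psi(t)\le c_*\psi'(t).
\]
This gives $(\cL_yw)_i(r)<-\gamma^x(t)\le-\gamma(r)$, a contradiction. So the maximum
is attained at $r=x$, and $W(r)-W(x)\le CB|r-x|$ for all $r$ and $x$.

\smallskip\noindent\emph{Step 2: an inequality for the gaps $d_i=W-w_i\ge0$.}
Insert $w_j=W-d_j$ in the jump term and use Step~1. This gives
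\begin{equation}\label{eq:gap}
\tfrac12w_i''(r)\ge q(r)\sum_{e_-=i}\lambda_e\,d_{e_+}(r^e)
-\lambda_*q(r)d_i(r)-\gamma(r)-CBq(r).
\end{equation}
Taking at each $r$ an index with $d_i(r)=0$, we obtain $W''\ge-2\gamma-CBq$. Since
$|W'|\le CB$, it follows that $W''$ is a measure of total variation at most $CB$. By
\eqref{eq:gap} again, $d_i''\le2\lambda_*qd_i+\nu$ for a positive measure $\nu$ of mass
at most $CB$.

\smallskip\noindent\emph{Step 3: a Harnack inequality.}
Let $D(t)=d_i(x+t)+d_i(x-t)$. For $0\le t\le c_*$,
\[
D(t)=2d_i(x)+\int_{|s-x|<t}(t-|s-x|)\,d_i''(ds)
\le2d_i(x)+CB+2\lambda_*c_*\int_0^tq^xD .
\]
Gronwall's inequality and $d_i\ge0$ yield
\begin{equation}\label{eq:harnack}
d_i(r)\le C\bigl(d_i(x)+B\bigr)\qquad\text{whenever }|r-x|\le c_* .
\end{equation}

\smallskip\noindent\emph{Step 4: induction over the ordered gaps.}
Let $0=d_{(1)}\le\dots\le d_{(k)}$ be the gaps at $r$ in increasing order. For
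$1\le m<k$ put $W_m=\max_{|I|=m}\sum_{i\in I}w_i$. If $I$ attains this maximum at $r$,
then $d_i(r)\le d_{(m)}(r)$ for $i\in I$, and $d_j(r)\ge d_{(m+1)}(r)$ for $j\notin I$.

Sum \eqref{eq:gap} over $i\in I$ and keep only the edges that leave $I$. By
\eqref{eq:harnack} and \eqref{eq:cut},
\[
W_m''\ge C^{-1}q\,d_{(m+1)}-Cq\,d_{(m)}-C(\gamma+Bq).
\]
The function $W_m$ is even, and near $+\infty$ it is affine with slope at most $mB$.
Integration over $\R$ therefore gives
\[
\int q\,d_{(m+1)}\le C\int q\,d_{(m)}+CB .
\]
Since $d_{(1)}=0$ and $d_{(k)}=\osc w$, we conclude that $\int q\osc w\le CB$. Finally,
Step~1 and \eqref{eq:harnack} give $|J_y^0w|\le C(\osc w+B)$ pointwise.
\end{proof}

\subsection{The cell problem and the flux weights}

For $w\in\cW$ put $[w]=\int_0^\eps(|w''|+q\osc w)\,dr$. Note that $|w'|\le[w]$.

\begin{lemma}\label{lem:cell}
For $y\in\Gamma$, $g\in C_\eps^k$ and $a\in\R^k$ there is a unique
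$(w,\beta)\in\cW\times\R$ with
\begin{equation}\label{eq:cell}
\cL_yw=g+\beta\hat q\one,\qquad w'(\eps)=a,\qquad w_1(0)=0 .
\end{equation}
The solution operator is smooth in $y$. For fixed $(g,a)$ and every multi-index
$\alpha$, in a fixed finite atlas,
\begin{equation}\label{eq:cellbound}
|\partial_y^\alpha\beta|+[\partial_y^\alpha w]\le C_\alpha\bigl(|a|+\|g\|_{L^1}\bigr).
\end{equation}
Let $p_i^\eps(y)$ be the value of $2\beta$ for $(g,a)=(0,\mathbf e_i)$. Then
$p_i^\eps\ge C^{-1}$ and $\|p^\eps\|_{C^m(\Gamma)}\le C_m$ for all $m$. If
$g=-\hat q\,s$ with $s\in\R^k$, then
\begin{equation}\label{eq:beta}
\beta=\tfrac12p^\eps(y)\cdot a+\pi(y)\cdot s .
\end{equation}
\end{lemma}

\begin{proof}
Let $(w,\beta)$ be a solution, and put $B=|a|+\|g\|_{L^1}$. After changing all signs
if necessary, $\beta\ge0$. Then $(\cL_yw)_i\ge-|g|$, so Lemma~\ref{lem:key} applies.
Integrating the $i$th equation gives
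\begin{equation}\label{eq:int}
\tfrac12a_i+\int q\,(J_y^0w)_i=\int g_i+\beta .
\end{equation}
Hence $|\beta|\le CB$, and the equation then gives $\int|w''|\le CB$. This proves
\eqref{eq:cellbound} for $\alpha=0$. It also proves uniqueness, because $[w]=0$ and
$w_1(0)=0$ force $w=0$.

Parametrize the pairs with $w_1(0)=0$ by
$(w'',w_2(0),\dots,w_k(0),\beta)\in C_\eps^k\times\R^k$, with the supremum norm. By the
Arzel\`a--Ascoli theorem, the map
\[
\mathcal T_y(w,\beta)=(\cL_yw-\beta\hat q\one,\ w'(\eps))
\]
is a compact perturbation of an isomorphism. It is injective, hence invertible, and
$\mathcal T_y^{-1}$ is smooth in $y$.

The derivatives of $\mathcal T_y^{-1}$ are finite sums of products
$\pm\mathcal T_y^{-1}(\partial^{\alpha_1}\mathcal T_y)\mathcal T_y^{-1}\cdots
(\partial^{\alpha_j}\mathcal T_y)\mathcal T_y^{-1}$. Since
$|w_{e_+}(r^e)-w_{e_-}(r)|\le\osc w(r)+c_*[w]/\Theta$, each factor
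$\partial^{\alpha_l}\mathcal T_y$ maps $(w,\beta)$ to a pair $(\tilde g,0)$ with
$\|\tilde g\|_{L^1}\le C_\alpha[w]$. So \eqref{eq:cellbound} follows from the case
$\alpha=0$, and with it the bounds on $\|p^\eps\|_{C^m}$.

For $(g,a)=(0,\mathbf e_i)$, apply Lemma~\ref{lem:key} to $-w$, with
$B=\max\{\beta,0\}$ and $\gamma=B\hat q$. Then \eqref{eq:int} gives
$\frac12\le\beta+CB$, so $\beta\ge C^{-1}$.

For $(g,a)=(-\hat qs,0)$, the solution is $\beta=\pi\cdot s$ together with the constant
vector $w$ given by $\Theta Qw=(\pi\cdot s)\one-s$ and $w_1=0$. Linearity gives
\eqref{eq:beta}.
\end{proof}

We measure the concentration of the profile on the scale of the normal displacements
by
\[
\omega_\eps=\sup_{r\ge0}\int_r^{r+1/\Theta}\hat q .
\]
A profile has \emph{fixed shape} if $\hat q(r)=\eps^{-1}q_*(r/\eps)$ for a fixed
function $q_*$. In that case $\omega_\eps\le\|q_*\|_\infty/(\eps\Theta)$. Define
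\[
p_j^{\rm thin}=\pi_j+2\sum_{e_+=j}\mu_e|c_e|,\qquad
p_j^{\rm diff}=\frac{2\bar c}{1-\exp(-2\bar c)}\,\pi_j,\qquad
\bar c=\sum_e\mu_ec_e ,
\]
where the fraction is read as $1$ when $\bar c=0$.

\begin{proposition}\label{prop:weights}
If all $c_e$ vanish, then $p^\eps=\pi$. In general,
\[
\|p^\eps-p^{\rm thin}\|_\infty\le C\eps\Theta,\qquad
\|p^\eps-p^{\rm diff}\|_\infty\le C\sqrt{\omega_\eps}.
\]
\end{proposition}

\begin{proof}
Solve \eqref{eq:cell} with $g=0$ and $|a|\le1$. Then $2\beta=p^\eps\cdot a$ and
$[w]\le C$. By \eqref{eq:stat}, the mean $\bar w=\pi\cdot w$ satisfies
\begin{equation}\label{eq:mean}
\tfrac12\bar w''+q\sum_e\mu_e\bigl(w_{e_+}(r^e)-w_{e_+}(r)\bigr)=\beta\hat q,
\qquad\bar w'(0)=0,\quad\bar w'(\eps)=\pi\cdot a .
\end{equation}
If all $c_e$ vanish, integration gives $2\beta=\pi\cdot a$. In general
$w(s)=w(0)+sa+O(\eps)$ for all $s\ge0$. Hence
$w_j(r^e)-w_j(r)=a_j|c_e|/\Theta+O(\eps)$ for $r\le\eps$, and integrating
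\eqref{eq:mean} gives the first estimate.

For the second estimate we may assume $\omega:=\omega_\eps\le1/36$, since $p^\eps$ is
bounded. We first show that $z=w_j-\bar w$ satisfies
\begin{equation}\label{eq:z}
\int\hat q\,|z'|\le C\sqrt\omega .
\end{equation}
Let $N=\lfloor\omega^{-1/2}\rfloor$. Divide $[0,\eps]$ into $N$ intervals $I$ of
$\hat q$-mass $1/N$, and divide each $I$ into three intervals of equal mass. The length
$l$ of the middle one satisfies $1/(3N)\le\omega(\Theta l+1)$, so
$l\ge1/(6N\omega\Theta)$. For $s$ in the first and $s'$ in the last of the three, the
mean value theorem gives
\[
\sup_I|z'|\le\int_I|z''|+6N\omega\Theta\bigl(|z(s)|+|z(s')|\bigr).
\]
Averaging $s$ and $s'$ with respect to $\hat q$ bounds the last term by
$18N^2\omega\int_Iq|z|$. Multiply by $1/N$ and sum over $I$. Since $[w]\le C$, we get
$\int\hat q|z'|\le C/N+CN\omega$, which proves \eqref{eq:z}.

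With $w$ extended evenly,
\[
\bigl|\Theta(w_j(r^e)-w_j(r))-c_ew_j'(r)\bigr|\le c_*\int_{|s-r|\le c_*/\Theta}|w''(s)|\,ds .
\]
By Fubini's theorem the right side has $\hat q$-integral at most $C\omega$. Together
with \eqref{eq:z}, this turns \eqref{eq:mean} into
\[
\bar w''+2\bar c\,\hat q\,\bar w'=2\beta\hat q+F,\qquad\|F\|_{L^1}\le C\sqrt\omega .
\]
The integrating factor $\exp(2\bar c\int_0^r\hat q)$ now gives
$\pi\cdot a=2\beta\int_0^1\exp(-2\bar cs)\,ds+O(\sqrt\omega)$, as required.
\end{proof}

The appearance of mean jump lengths in $p^{\rm thin}$ parallels the random walk
limits of \cite{PP}. The exponential in $p^{\rm diff}$ is the familiar effect of a
concentrated drift \cite{BP}.

\subsection{Corrected test functions}

Assume $\Theta\ge1$. For $f\in\cG$ put $\phi=f|_\Gamma$, $a=(f_i'|_\Gamma)_i$ and
$f^\circ=f-\phi\one-ra$, and write $\|f\|_*=\|f\|_{C^{n+5}}$. Let $w(y,\cdot)$ solve
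\eqref{eq:cell} with data $(-\hat q\,S\phi(y),a(y))$. By \eqref{eq:beta} and
Lemma~\ref{lem:tang},
\begin{equation}\label{eq:w}
\tfrac12w''+qJ_y^0w=\hat q\,\bigl((\cB_\eps f)\one-S\phi\bigr),\qquad
\cB_\eps f:=\tfrac12p^\eps\cdot a+L\phi .
\end{equation}

Put $z=w-w_1\one$, and let $|\cdot|_m$ denote the $C^m(\Gamma)$ norm at fixed $r$. We
claim that
\begin{equation}\label{eq:wbounds}
\int_0^\eps\bigl(|w''|_3+q|z|_3\bigr)\,dr+\sup_r|w'|_3\le C\|f\|_*,\qquad
\sup_r|w-ra|_3\le C(\eps+\Theta^{-1})\|f\|_* .
\end{equation}
Indeed, \eqref{eq:cellbound} and the Leibniz rule give
$[\partial_y^\alpha w]\le C\|f\|_*$ for $|\alpha|\le n+3$. Integrate over $y$ and use
the embedding $W^{n,1}(\Gamma)\subset C(\Gamma)$ at each $r$. This bounds the integral,
and hence $|w'|_3$. It also shows that $|z|_3\le C\|f\|_*/\Theta$ at some $r\le\eps$.
The last bound follows because $w_1(y,0)=0$ and $w-ra$ is constant in $r$ for
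$r\ge\eps$.

The corrected test function is
\begin{equation}\label{eq:test}
f^\eps=f+\zeta(r)V-\chi(r/\bar\eps)f^\circ,\qquad V=w-ra+\theta X(\phi+w_1).
\end{equation}
For fixed $\eps$, the map $f\mapsto f^\eps$ is linear and bounded from
$(\cG,\|\cdot\|_*)$ to $C^2(E)$. On $\{r\le\bar\eps\}$ we have
\begin{equation}\label{eq:inner}
f^\eps=(\phi\one+\theta X\phi)+w+\theta Xw_1 .
\end{equation}
In particular $(f^\eps)'|_\Gamma=0$, so $f^\eps$ lies in the domain of $A_\eps$.

\section{Convergence from deterministic starting points}\label{sec:conv}

\begin{proposition}\label{prop:gen}
Let $\Theta\ge1$, and let $f\in\cG$ satisfy $\|f\|_*\le1$. Then
$\|f^\eps-f\|_\infty\le C\delta_\eps$, and
\[
\bigl|A_\eps f^\eps-\tfrac12\Delta f\bigr|\le C\delta_\eps+\gamma(r)\quad\text{on }E,
\]
where $\gamma\ge0$ is supported in $[0,2\bar\eps]$ and
$\|\gamma\|_{L^1}\le C\delta_\eps+\|\cB_\eps f\|_\infty$.
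\end{proposition}

\begin{proof}
\emph{Regular terms.}
By \eqref{eq:wbounds}, for $r\le r_0$ we have $|V|_2\le C\delta_\eps$ and
$|V'|\le C\tau+C1_{\{r\le\eps\}}$. Moreover $V''$ vanishes for $r\ge\eps$. Since
$f^\circ=O(r^2)$ and $(f^\circ)'=O(r)$, the function $\chi(r/\bar\eps)f^\circ$ is
$O(\bar\eps^2)$, bounded in $C^2$, and supported in $\{r\le2\bar\eps\}$. The function
$(\Delta^\eps-\Delta)f$ is bounded and supported in $\{r\le\eps\}$. As
$\bar\eps\le C\delta_\eps$, the first claim follows, and
\[
A_\eps f^\eps-\tfrac12\Delta f=\tfrac12V''+qJf^\eps+O(\delta_\eps)+O(1_{\{r\le2\bar\eps\}}).
\]

\smallskip\noindent\emph{Singular terms.}
The first two terms on the right vanish for $r\ge\eps$. For $r\le\eps$, formula
\eqref{eq:inner} holds at both ends of every jump. By \eqref{eq:w},
\[
\tfrac12V''+qJf^\eps=\hat q\,(\cB_\eps f)\one+I_1+I_2+qI_3,
\]
where
\[
I_1=q\,\cK(\phi\one+\theta X\phi)-\hat q\,S\phi,\qquad
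I_2=\tfrac12\theta Xw_1'',\qquad
I_3=(J-J_y^0)w+\theta JXw_1 .
\]
Lemma~\ref{lem:tang} gives $|I_1|\le C\tau\hat q$, and clearly
$|I_2|\le C\tau|w''|_1$.

In $I_3$ we have
\[
((J-J_y^0)w)_i=\sum_{e_-=i}\lambda_e\bigl(w_{e_+}(y^e,r^e)-w_{e_+}(y,r^e)\bigr).
\]
Since $|w'|_1\le C$, replacing $r^e$ by $r$ in both terms of $I_3$ changes it by
$O(\tau/\Theta)$. After this replacement, and because $Q\one=0$, it becomes
\[
(\cK-Q)w+\theta\cK Xw_1=(\cK-Q)z+\cK(w_1\one+\theta Xw_1),
\]
with the operators acting at fixed $r$. By Lemma~\ref{lem:tang} this is bounded by
$C\tau|z|_1+C\theta^2|w_1|_3$. Also $|w_1|_3\le C\eps$ for $r\le\eps$. Altogether,
\[
|I_1+I_2+qI_3|\le C\delta_\eps\,\hat q+C\tau\bigl(|w''|_1+q|z|_1\bigr).
\]
By \eqref{eq:wbounds}, the right side has integral at most $C\delta_\eps$.
\end{proof}

We can now prove the main result. Limits may be taken along any sequence $\eps\to0$.

\begin{theorem}\label{thm:main}
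Suppose that Assumption~\ref{ass} holds and that $\Theta_\eps\to\infty$. Let $L$ be
given by \eqref{eq:L}, and $p^\eps$ by Lemma~\ref{lem:cell}. Every sequence
$\eps\to0$ has a subsequence along which $p^\eps$ converges uniformly, and every limit
is smooth and positive.

Suppose $p^\eps\to p$ uniformly, and let $Z$ be the $(p,L)$-diffusion, with $(T_t)$ and
$\cD$ as in Proposition~\ref{prop:target}.
\begin{enumerate}
\item[(i)] For every $f\in\cD$ there is $C_f<\infty$ such that, for all $t\ge0$ and all
small $\eps$,
\[
\sup_{x\in E}\bigl|\E_xf(Z_t^\eps)-T_tf(\mathfrak q(x))\bigr|
\le C_f(1+t)\bigl(\delta_\eps+\|p^\eps-p\|_\infty\bigr).
\]
\item[(ii)] Let $Y_0^\eps=x_\eps$ with $\mathfrak q(x_\eps)\to z$. Then $Z^\eps$
converges in law in $D([0,\infty),\cM)$ to $Z$ started at $z$, and $Z$ has continuous
paths.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:cell} and the Arzel\`a--Ascoli theorem.

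For (i), put $u_s=T_sf$. By Proposition~\ref{prop:target}, $u_s$ and $Au_s$ lie in
$\cC$ and are bounded in $\|\cdot\|_*$ uniformly in $s$. Since $\cB u_s=0$, we have
$\|\cB_\eps u_s\|_\infty\le C_f\|p^\eps-p\|_\infty$. The map $s\mapsto(u_s)^\eps$ is
continuously differentiable into the $C^2$ functions with Neumann boundary values, and
its derivative is $(Au_s)^\eps$. Therefore
\[
T_t^\eps f^\eps-(u_t)^\eps=\int_0^tT_s^\eps
\bigl(A_\eps(u_{t-s})^\eps-(Au_{t-s})^\eps\bigr)\,ds .
\]

We need a bound on the integrand by one function of $r$ for all times in a unit
interval. Let $w_s,z_s$ be the correctors of $u_s$. By the proof of
Proposition~\ref{prop:gen},
\[
\bigl|A_\eps(u_s)^\eps-(Au_s)^\eps\bigr|
\le C_f\Bigl(\delta_\eps+1_{\{r\le2\bar\eps\}}+(\delta_\eps+\|p^\eps-p\|_\infty)\hat q\Bigr)
+C\tau\bigl(|w_s''|_1+q|z_s|_1\bigr).
\]
Only the last term depends on $s$. For an interval $I$ of length one,
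\[
\sup_{s\in I}|w_s''|_1\le\int_I\bigl(|w_s''|_1+|\partial_sw_s''|_1\bigr)\,ds,
\]
and likewise for $z_s$. By linearity $\partial_sw_s$ is the corrector of $Au_s$. Hence
\eqref{eq:wbounds} shows that $\sup_{s\in I}(|w_s''|_1+q|z_s|_1)$ has $dr$-integral at
most $C_f$. Cover $[0,t]$ by at most $1+t$ such intervals, and on each use the Markov
property and Lemma~\ref{lem:occ}. Since $f^\eps-f$ and $(u_t)^\eps-u_t$ are bounded by
$C_f\delta_\eps$, this proves (i).

As $\cD$ is dense and the semigroups are contractions, (i) implies
\[
\|T_t^\eps(f\circ\mathfrak q)-(T_tf)\circ\mathfrak q\|_\infty\to0,
\qquad f\in C(\cM),\ t\ge0 .
\]
We use \cite[Theorem~4.2.11]{EK}. It states that this convergence towards a Feller
semigroup, together with convergence of the initial laws, implies convergence in
$D([0,\infty),\cM)$ of the c\`adl\`ag images $\mathfrak q(Y^\eps)$ of the Markov
processes. Finally, the jumps of $Z^\eps$ are bounded by a deterministic quantity that
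tends to zero. The limit is therefore continuous \cite[Theorem~3.10.2]{EK}.
\end{proof}

Combining the theorem with Proposition~\ref{prop:weights} gives limits that need no
subsequence.

\begin{corollary}\label{cor:explicit}
Under Assumption~\ref{ass} and $\Theta_\eps\to\infty$, conclusions \textup{(i)} and
\textup{(ii)} hold in each of the following cases.
\begin{enumerate}
\item[(a)] All $c_e$ vanish. Then $p=\pi$, and the rate is $\delta_\eps$.
\item[(b)] $\eps\Theta_\eps\to0$. Then $p=p^{\rm thin}$, and the rate is
$\delta_\eps+\eps\Theta_\eps$.
\item[(c)] $\omega_\eps\to0$. Then $p=p^{\rm diff}$, and the rate is
$\delta_\eps+\sqrt{\omega_\eps}$.
\end{enumerate}
In particular, without landing the limit is the Kirchhoff diffusion with weights
$\pi(y)$, and the rate is $\eps+\Theta_\eps^{-1}$.
\end{corollary}

\begin{remark}[Which interface laws occur]
One landing map for each ordered pair of pages already produces surface diffusion.
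Take $k=3$, unit rates, $\sigma_{i,i+1}=V=-\sigma_{i+1,i}$ with indices modulo $3$, and
no other displacement. Then $X=0$ and $L\phi=\nabla^2\phi(V,V)$.

With loops one obtains every smooth positive probability vector $p$ and every
$L=\frac12\sum_{m=1}^MV_m^2+V_0$. Use edges $i\to j$ of rate $p_j$ without displacement.
On each page add loops of rate $\frac12$ with $\sigma=\pm V_m$ and
$b=\frac12\nabla_{V_m}V_m$, and a loop of rate $1$ with $b=V_0$.
\end{remark}

\begin{remark}[Independence of the page geometry]
Neither $L$ nor $p^\eps$ involves the metrics $g_i$. The curvature universality found
in \cite{Marconi} therefore persists with landing, and it extends to the metrics
induced on the binding.
\end{remark}

\section{The exact rate and the Kirchhoff criterion}\label{sec:sharp}

We return to the model of \cite{Marconi}, so that $J=Q$ is a constant irreducible
generator. Let $A$ generate the $(\pi,0)$-diffusion. Put $R=(1-A)^{-1}$,
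$R^\eps=(1-A_\eps)^{-1}$, and
\[
\err_\eps=\sup\bigl\{\|R^\eps G-RG\|_\infty:\ G\in\cG,\ \|G\|_*\le1\bigr\}.
\]

\begin{theorem}\label{thm:sharp}
There are $\eps_0>0$ and $C<\infty$ such that, for all $\eps\le\eps_0$ and all profiles
$q_\eps$,
\[
C^{-1}\min\{\ell_\eps,1\}-\rho_\eps\le\err_\eps\le C(\ell_\eps+\rho_\eps),
\]
where $\ell_\eps$ is given by \eqref{eq:ell}. Moreover, $Z^\eps$ converges in law to the
Kirchhoff diffusion from every sequence of starting points whose images converge in
$\cM$ if and only if $\Theta_\eps\to\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: a sharper corrector bound.}
Write $\ell=\ell_\eps$. Since $\err_\eps\le2$, for the upper bound we may assume
$\ell\le r_0/8$. The definition of $\ell$ gives
\[
\int_\ell^\infty r^2q\le\ell,\qquad\text{and hence}\qquad
\int_{2\ell}^\infty q\le\frac1{4\ell}\le\frac\Theta4 .
\]

Let $\pi\cdot a=0$ and $|a|\le1$, and solve \eqref{eq:cell} with $g=0$. Then $\beta=0$
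and $\pi\cdot w$ is constant. Subtract this constant from each component, so that
$\pi\cdot w=0$. Lemma~\ref{lem:cell} gives $|w'|\le C$ and $\int q|w|\le C$. As
$\int_0^{2\ell}q\ge3\Theta/4$, we have $|w|\le C/\Theta$ somewhere in $[0,2\ell]$. So
$v=w-ra$ satisfies $|v|\le C\ell$ and $|v'|\le C$ on $[0,2\ell]$.

Next, $\frac12v''=-qQv-rqQa$, and $v$ is constant on $[\eps,\infty)$. Let
$\langle\cdot,\cdot\rangle_\pi$ be the inner product of $\R^k$ with weights $\pi$. As
in \cite[Lemma~4.2]{Marconi}, invariance and irreducibility give
\[
-\langle v,Qv\rangle_\pi=\tfrac12\sum_{i\ne j}\pi_iQ_{ij}(v_j-v_i)^2\ge C^{-1}|v|_\pi^2 ,
\]
since $\pi\cdot v=0$. As in Kato's inequality, $U_t=(|v|_\pi^2+t^2)^{1/2}$ then
satisfies
\[
U_t''\ge\frac{\langle v,v''\rangle_\pi}{U_t}\ge\frac{q|v|_\pi^2}{C\,U_t}-Crq .
\]
We have $\int_\ell^\infty(r-\ell)U_t''=U_t(\ell)-U_t(\infty)\le U_t(\ell)$. Letting
$t\to0$ gives $\int_\ell^\infty(r-\ell)q|v|\le C\ell$. The equation for $v$ now yields
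$\int_\ell^\infty|v'|\le\int_\ell^\infty(r-\ell)|v''|\le C\ell$. Thus
\begin{equation}\label{eq:v}
\|v\|_\infty+\|v'\|_{L^1}\le C\ell .
\end{equation}

\smallskip\noindent\emph{Step 2: the upper bound.}
Let $G\in\cG$ with $\|G\|_*\le1$, and let $u=RG$. By Lemma~\ref{lem:res},
$\|u\|_{C^4}\le C$. Write $u=\phi\one+ra+u^\circ$, where $\pi\cdot a(y)=0$. Let
$v(y,\cdot)$ be the function of Step~1 for $a(y)$. It depends on $y$ only through the
linear parameter $a(y)$. Expanding $a(y)$ in a basis, we get from \eqref{eq:v} that
$\sup_r|v|_2+\int|v'|_0\,dr\le C\ell$.

Put $\tilde u=u+\zeta(r)v-\chi(r/\ell)u^\circ$. This function satisfies the Neumann
condition, and $|\tilde u-u|\le C\ell$. For $r\le r_0/2$,
\[
\tfrac12v''+qQ\tilde u=q\,(1-\chi(r/\ell))\,Qu^\circ .
\]
Estimating the regular terms as in Proposition~\ref{prop:gen}, we obtain
\[
|(1-A_\eps)\tilde u-G|\le C\Bigl(\ell+1_{\{r\le2\ell\}}+1_{\{r\le2\rho_\eps\}}
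+|v'|_0+r^2q\,1_{\{r\ge\ell\}}\Bigr).
\]
Apply $R^\eps$ and use Lemma~\ref{lem:occ}. This gives
$\|\tilde u-R^\eps G\|_\infty\le C(\ell+\rho_\eps)$, and the upper bound follows.

\smallskip\noindent\emph{Step 3: the lower bound.}
Let $a=\mathbf e_1-\pi_1\one$ and $u_i=\zeta(r)a_i\,(r-\frac12\kappa_i(y,0)r^2)$. Then
$u\in\cC$, so $G=(1-A)u$ is a fixed element of $\cG$. We have $a_1>0$ and
$(Qu)_1=Q_{11}r+O(r^2)$ with $Q_{11}<0$. Choose $\eps_0\le r_0/8$ so that
$(Qu)_1\le\frac12Q_{11}r$ for $r\le\eps_0$.

Put $U=R^\eps G$, and let $\eta>\|U-u\|_\infty+\rho_\eps$. On page $1$,
$(1-\frac12\Delta^\eps)U_1=G_1+q(QU)_1$ with Neumann boundary condition. Test this
equation against a function $\psi\in C^2(M_1)$ with $\psi'|_\Gamma=0$, and subtract
Green's formula for $u_1$. With all integrals taken for the metric $g_1^\eps$,
\[
\int_{M_1}q\,(QU)_1\psi+\frac{a_1}2\int_\Gamma\psi
=\int_{M_1}(U_1-u_1)(\psi-\tfrac12\Delta^\eps\psi)
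-\frac12\int_{M_1}\psi\,(\Delta^\eps-\Delta)u_1 .
\]
The right side is at most $C\eta(\|\psi\|_\infty+\|\Delta^\eps\psi\|_{L^1})$ in absolute
value. We make two choices of $\psi$.

Fix a constant $K$ so large that $(QU)_1\le\frac14Q_{11}r$ for $K\eta\le r\le\eps$, and
put $s=K\eta$. Let $\psi_0$ be smooth and convex, zero on $[0,1]$, and of slope one on
$[2,\infty)$. The function $\psi=\zeta(r)\,s\,\psi_0(r/s)$ is nonnegative, vanishes for
$r\le s$, and is at least $r/3$ for $3s\le r\le\eps$. Both of its norms above are
bounded independently of $s$. Hence
\begin{equation}\label{eq:tail}
\int_{3K\eta}^\infty r^2q\le C\eta .
\end{equation}
So the infimum in \eqref{eq:ell} is at most $C\eta$.

Now take $\psi=1$. Since $|(QU)_1|\le C(r+\eta)$, estimate \eqref{eq:tail} gives, for
every $K'\ge3K$,
\[
C^{-1}\le\eta+\int(r+\eta)q\le\eta+(K'+1)\eta\Theta+C/K' .
\]
Choosing $K'$ large shows that $\eta\ge C^{-1}$ or $\Theta^{-1}\le C\eta$. In both cases
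$\min\{\ell,1\}\le C\eta$. Therefore
\begin{equation}\label{eq:lower}
\min\{\ell_\eps,1\}\le C\bigl(\|R^\eps G-RG\|_\infty+\rho_\eps\bigr),
\end{equation}
which implies the lower bound.

\smallskip\noindent\emph{Step 4: the criterion.}
Sufficiency is Corollary~\ref{cor:explicit}(a). Conversely, suppose that $Z^\eps$
converges from all such sequences of starting points. The path functional
$\int_0^\infty\mathrm e^{-t}G(Z_t)\,dt$ is bounded and continuous, and $\cM$ is compact.
Hence $\|R^\eps G-RG\|_\infty\to0$. By \eqref{eq:lower},
$\Theta_\eps^{-1}\le\ell_\eps\to0$.
\end{proof}

\begin{remark}[Profiles of fixed shape]
For a fixed shape $q_*$ there is $s_0>0$ with
$\int_{s_0\eps}^\infty r^2q\ge s_0\Theta\eps^2$. If $\eps\Theta\ge1$, the infimum in
\eqref{eq:ell} is therefore at least $s_0\eps$. If $\eps\Theta\le1$, then
$\ell_\eps\ge\Theta^{-1}\ge\eps$. So $\ell_\eps\asymp\eps+\Theta_\eps^{-1}$. When
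$\rho_\eps=o(\eps)$, as in \cite{Marconi}, and $\Theta_\eps\to\infty$, it follows that
$\err_\eps\asymp\eps+\Theta_\eps^{-1}$. The rate stops improving at
$\Theta_\eps\asymp\eps^{-1}$, and it is unchanged across the threshold
$\Theta_\eps\asymp\eps^{-2}$ at which the condition $\Xi_\eps\to0$ fails.
\end{remark}

\end{document}
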